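\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\erf}{\mathrm{erf}}

\title{On a mean field game behind the price formation model\\ of Lasry \& Lions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The price formation model of Lasry \& Lions is known as a mean field game model, but its traders follow a fixed rule and optimize nothing. We study the game in which the same traders choose their trading times optimally, discount at a rate $r$, and anticipate the market clearing price. This is a forward--backward problem with two free boundaries. For every $r>0$, and without smallness assumptions, we prove that there is a unique global equilibrium, that its price is Lipschitz and that its free boundaries are continuous. We determine the price for large times up to $o(1)$. As $r\to\infty$, the equilibrium converges to the solution of the Lasry--Lions model. The proofs rest on two estimates: market clearing bounds the total variation of the midpoint of the free boundaries, and optimality bounds their distance in terms of this variation.
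\end{abstract}

\section{Introduction}

Lasry and Lions \cite{LL} describe the price $p(t)$ of a good, exchanged between a continuum of buyers and vendors with transaction cost $a>0$, as the free boundary in
\begin{equation}\label{eq:LL}
\begin{aligned}
&f_t-f_{xx}=\lambda(t)\bigl(\delta(x-p(t)+a)-\delta(x-p(t)-a)\bigr),\qquad x\in\R,\ t>0,\\
&\lambda(t)=-f_x(p(t),t),\qquad f(p(t),t)=0,\qquad f(\cdot,0)=f_I .
\end{aligned}
\end{equation}
The positive part $f^+$ is the density of bids and the negative part $f^-$ is the density of asks. We assume
\begin{align*}
&\text{(A1)}\qquad f_I>0\text{ on }(-\infty,p_0)\text{ and }f_I<0\text{ on }(p_0,\infty),\\
&\text{(A2)}\qquad f_I\text{ is continuous and bounded, and }\textstyle\int(1+|x|)|f_I|\,dx<\infty,
\end{align*}
and we normalize the masses $M^\pm=\int f_I^\pm$ by $M^++M^-=1$.

The analysis of \eqref{eq:LL} is well developed, cf.\ \cite{CMW,CGGK,GG,MMPW}. In particular, Caffarelli, Markowich and Pietschmann \cite{CMP} reduced it to the heat equation and obtained a global solution and its large time behaviour. The model was put forward as an example of a mean field game. However, it contains no optimization and no backward equation, and its microscopic origin was not discussed in \cite{LL}, as is pointed out in \cite{BCMW2}. The kinetic derivation in \cite{BCMW1} starts from traders who obey a prescribed rule. Here we ask whether \eqref{eq:LL} comes from a game.

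Put $c=a/2$. A trader is either a buyer ($\theta=0$), or owns one unit of the good and is a vendor ($\theta=1$). She values the unit at $X_t=X_0+\sqrt2B_t$, where $B$ is her own Brownian motion, and she pays the fee $c$ at each trade. Thus her bid is $X_t-c$ and her ask is $X_t+c$. If $\iota$ denotes her initial state, then $X_0$ has density $f_I^+(x-c)$ on $\{\iota=0\}$ and $f_I^-(x+c)$ on $\{\iota=1\}$. In \eqref{eq:LL} she trades as soon as her bid or ask meets the price, and a bid $p$ turns into an ask $p+a$. Such a trade gains nothing. We let her decide for herself when to trade.

Fix a discount rate $r>0$. A \emph{strategy} is a right-continuous $\{0,1\}$-valued process $\theta$, adapted to the filtration of $(\iota,X)$, with $\theta_{0-}=\iota$, whose jump times $\tau$ satisfy $\E\sum_\tau e^{-r\tau}(1+\tau+|X_\tau|)<\infty$. Its gain at the prices $p$ is
\begin{equation}\label{eq:gain}
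\Pi_p(\theta)=\E\sum_\tau e^{-r\tau}\bigl[(X_\tau-p(\tau))\,\Delta\theta_\tau-c\bigr].
\end{equation}
Up to a constant, this is the payoff of a trader who receives the flow $rX_t$ while she owns the good.

\begin{definition}
An \emph{equilibrium} is a Borel function $p$ on $[0,\infty)$ of at most linear growth, together with a strategy $\theta$ that maximizes $\Pi_p$ and clears the market: $\E\theta_t=M^-$ for all $t\ge0$.
\end{definition}

We shall prove that this game has exactly one equilibrium, with a Lipschitz price and continuous free boundaries (Theorem \ref{thm:exist}), that the equilibrium converges to the solution of \eqref{eq:LL} as $r\to\infty$ (Theorem \ref{thm:limit}), and that the large time laws of \cite{CMP} hold for every $r$ (Theorem \ref{thm:asymp}). To our knowledge this is the first derivation of \eqref{eq:LL} from optimizing traders. The formulation of the game is ours.

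Mean field games with a market clearing price were solved in \cite{FT,GS} for traders who control a trading rate at a strictly convex cost. In \cite{GS} the Lipschitz bound comes from an ordinary differential equation for the price, which has no counterpart here. Mean field games of impulse control, without market clearing, are treated in \cite{ALS,Be}. For equilibria with transaction costs and finitely many agents, see \cite{CDW,LMW}. The idea of recovering a forward model from a mean field game through a large discount appears in \cite{BC}. Our tools include the reduction of optimal switching to a double obstacle problem \cite{HJ}, lattice arguments \cite{To}, the counting of sign changes \cite{Ma}, and tail functions as in the inverse first passage problem \cite{CCCS}.

\section{Connection to an Obstacle Problem}\label{sec:single}

In this section we solve the problem of one trader who faces a given Lipschitz price $p$. Set $\cL=-\partial_t-\partial_{xx}+r$ and $q=p-p'/r$, so that $\cL(x-p)=r(x-q)$. Consider
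\begin{equation}\label{eq:obst}
|V|\le c,\qquad \cL V\le r(x-q)\ \text{ a.e.\ on }\{V>-c\},\qquad \cL V\ge r(x-q)\ \text{ a.e.\ on }\{V<c\}.
\end{equation}
On a bounded cylinder, such a problem with bounded right hand side has a solution in $W^{2,1}_\ell$ for all $\ell<\infty$, by penalization \cite[Chapter 1]{Fr}. Since $|\cL V|\le r|x-q|+rc$, interior estimates give a solution $V\in W^{2,1}_{\ell,\mathrm{loc}}(\R\times[0,\infty))$.

It\^o's formula holds in this class \cite{Kr}. It yields the comparison principle: if $u$ has at most linear growth and $\cL u\le0$ a.e.\ on $\{u>0\}$, then $u\le0$. Hence $V$ is unique. Comparing $V$ with its translates gives $0\le V_x\le1$.

For $p\equiv0$ the solution is
\[
V_0(x)=x-\frac{\sinh(\sqrt r\,x)}{\sqrt r\cosh(\sqrt r\,\beta)}\quad\text{for }|x|\le\beta,\qquad V_0(x)=\pm c\quad\text{for }\pm x\ge\beta,
\]
where $\beta-r^{-1/2}\tanh(\sqrt r\beta)=c$. Note that $c<\beta<c+r^{-1/2}$.

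\begin{lemma}\label{lem:touch}
If $\eta\ge0$ and $p(t)\le p(t_0)+\eta(t-t_0)$ for all $t\ge t_0$, then $V(x,t_0)\le V_0(x-p(t_0)+\eta/r)$. Symmetrically, $p(t)\ge p(t_0)-\eta(t-t_0)$ for $t\ge t_0$ implies $V(x,t_0)\ge V_0(x-p(t_0)-\eta/r)$.
\end{lemma}

\begin{proof}
Let $\bar p(t)=p(t_0)+\eta(t-t_0)$, $U=V+p$ and $\bar U=\bar p+V_0(x-\bar p+\eta/r)$, for $t\ge t_0$. Where $U>\bar U$ we have $V>-c$, and the term $V_0$ is less than $c$. There $\cL U\le rx$ and $\cL\bar U\ge-\eta+r\bar p+r(x-\bar p+\eta/r)=rx$. Hence $U\le\bar U$.
\end{proof}

Taking for $\eta$ the Lipschitz constant of $p$, we find that the free boundaries
\[
s(t)=\max\{x:V(x,t)=-c\},\qquad b(t)=\min\{x:V(x,t)=c\}
\]
stay at bounded distance from $p(t)$. So $\cL V$ is bounded, and $V$ and $W=V_x$ are uniformly continuous. In particular $b$ is lower and $s$ is upper semicontinuous. We have
\begin{equation}\label{eq:W}
\cL W=r\ \text{ for }s(t)<x<b(t),\qquad W=0\ \text{ elsewhere},\qquad\int W(x,t)\,dx=a .
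\end{equation}
Since $W$ is continuous and $W\le1$, it follows that $b-s>a$.

The \emph{threshold strategy} $\theta^*$ buys when $V(X_t,t)$ hits $c$ and sells when it hits $-c$. By uniform continuity there is $\delta>0$ such that, between two trades, either $t$ or $X_t$ changes by $\delta$. So the number of trades in a unit time interval has bounded conditional expectation. Trades at positive times occur at bounded distance from $p$. Hence $\theta^*$ is a strategy in the above sense.

\begin{proposition}\label{prop:single}
\begin{itemize}
\item[(i)] The threshold strategy is optimal from every starting point. If $v^i(x,t)$ is its gain, discounted to time $t$, when started at $(x,t)$ in the state $i$, then $V=x-p+v^1-v^0$.
\item[(ii)] If $\Pi_p(\theta^n)\to\Pi_p(\theta^*)$, then $\E\int_0^\infty e^{-rt}|\theta^n_t-\theta^*_t|\,dt\to0$. In particular $\theta^*$ is the only optimal strategy.
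\item[(iii)] For $t>0$, the law of $X_t$ on $\{\theta^*_t=0\}$ is equivalent to Lebesgue measure on $(-\infty,b(t))$. On $\{\theta^*_t=1\}$ it is equivalent to Lebesgue measure on $(s(t),\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $u=x-p-V$ and $G=\cL u$. Then, almost everywhere, $G\ge0$ on $\{V=c\}$, $G\le0$ on $\{V=-c\}$, and $G=0$ elsewhere. Apply It\^o's formula to $(\theta_t-\iota)e^{-rt}u(X_t,t)$. For any strategy this gives
\[
\Pi_p(\theta)=\E\sum_\tau e^{-r\tau}\bigl[V(X_\tau,\tau)\Delta\theta_\tau-c\bigr]+\E\int_0^\infty e^{-rt}(\theta_t-\iota)\,G(X_t,t)\,dt .
\]
The sum is nonpositive and $\theta G\le G^+$, with equality in both cases for $\theta^*$. The same computation from $(x,t)$ gives $v^i=\E\int_t^\infty e^{-r(t'-t)}(G^+-iG)\,dt'$. Hence $v^0-v^1=u$.

(ii) Shifting all valuations by $\eps$ adds $\eps L(\theta)$ to the gain, where
\[
L(\theta)=\E\sum_\tau e^{-r\tau}\Delta\theta_\tau=\E\int_0^\infty re^{-rt}(\theta_t-\iota)\,dt .
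\]
So $v^i(\cdot,t)$ is convex and $1$-Lipschitz. Since $X_0$ has a density, $\Phi(\eps)=\E\,v^\iota(X_0+\eps,0)$ is differentiable at $0$. From $\Phi(\eps)\ge\Pi_p(\theta)+\eps L(\theta)$ we see that $L\to\Phi'(0)$ along every maximizing sequence.

The pair $\theta^n\vee\theta^*$, $\theta^n\wedge\theta^*$ has the same sum as the pair $\theta^n$, $\theta^*$, and at no time pays more fees. Hence both $\theta^n\vee\theta^*$ and $\theta^n\wedge\theta^*$ are maximizing sequences. Thus $L(\theta^n\vee\theta^*)-L(\theta^n\wedge\theta^*)\to0$, which is the claim.

(iii) A buyer has $X_t<b(t)$. Conversely, let $x<b(t)$. Any sufficiently negative initial point can be joined to $(x,t)$ by the graph of a continuous path in the open set $\{V<c\}$. The Brownian bridge stays close to this path with positive probability, and (A1) gives the claim. Vendors are treated in the same way.
\end{proof}

\section{A Priori Estimates}\label{sec:disc}

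In this section we construct equilibria of a market that opens at discrete dates, and we prove estimates that do not depend on the time step.

Let $\rho(\cdot,t)$ be the density of $X_t$. It solves the heat equation, and $\rho_0(x)=f_I^+(x-c)+f_I^-(x+c)$ is bounded, continuous and positive. Define the quantile $Q(t)$ by $\PP(X_t>Q(t))=M^-$. Then $Q$ is continuous, and $Q'=-\rho_x/\rho$ at $(Q(t),t)$. For $t\le1$ we have $|\rho_x|\le Ct^{-1/2}$ and $\rho(Q(t),t)\ge1/C$. For $t\ge1$ we have $|Q|\le C\sqrt t$, $|\rho_x|\le C/t$, and
\begin{equation}\label{eq:rho}
\rho\le t^{-1/2}\ \text{ on }\R,\qquad \rho\ge t^{-1/2}/C\ \text{ for }|x-Q(t)|\le\sqrt t .
\end{equation}
Hence there is $C_0$, depending only on $\rho_0$ and $M^-$, with
\begin{equation}\label{eq:Q}
|Q'(t)|\le\frac{C_0}{2\sqrt t},\qquad\int_t^{t'}|Q'|\le C_0\sqrt{t'-t}.
\end{equation}

Let $h>0$ be small, $K=\lceil h^{-2}\rceil$, $t_k=kh$, $\gamma=e^{-rh}$ and $P=e^{h\partial_{xx}}$. Let $\xi$ be a centred normal variable with variance $2h$. We allow trades only at $t_1,\dots,t_K$, at prices $p_1,\dots,p_K$. If $v_k^0,v_k^1$ are the value functions at date $k$, dynamic programming shows that $U_k=x+v^1_k-v^0_k$ satisfies
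\[
U_{K+1}=x,\qquad\tilde U_k=(1-\gamma)x+\gamma PU_{k+1},\qquad U_k=\max\{p_k-c,\min\{p_k+c,\tilde U_k\}\}.
\]
Since $1-\gamma\le\tilde U_k'\le1$, there are unique $s_k<b_k$ with $\tilde U_k(s_k)=p_k-c$ and $\tilde U_k(b_k)=p_k+c$. It is optimal to buy above $b_k$ and to sell below $s_k$. Call this strategy $\theta^h$, and write
\[
I_k=(s_k,b_k)=(z_k-w_k,z_k+w_k),\qquad I_0=(p_0-c,p_0+c),\qquad Z_k=\sum_{i<k}|z_{i+1}-z_i| .
\]
For $1\le k\le K$ the derivatives $W_k=U_k'$ satisfy
\begin{equation}\label{eq:Wk}
W_k=(1-\gamma+\gamma PW_{k+1})\mathbf 1_{I_k},\qquad0\le W_k\le1,\qquad\int W_k=a .
\end{equation}
In particular $w_k\ge c$, and $w_K=c$. Define $q_K=p_K$ and, for $k<K$, define $q_k$ by $p_k=(1-\gamma)q_k+\gamma p_{k+1}$. Evaluating $\tilde U_k$ at $s_k$ and $b_k$ and using $|U_{k+1}-p_{k+1}|\le c$, we get
\begin{equation}\label{eq:qk}
s_k+c\le q_k\le b_k-c .
\end{equation}

The maximal gain is a convex function of $(p_1,\dots,p_K)$. It is coercive, since all buyers could buy, or all vendors sell, at any one date. It has the subgradient $(-\gamma^k\E\Delta\theta^h_{t_k})_k$, which is continuous in the prices because $X_{t_k}$ has a density. So it is differentiable, and at a minimum point the market clears at every date. We fix such prices from now on. Let $\Lambda_k>0$ be the mass of purchases, and of sales, at date $k$.

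Define the tail functions
\[
N(x,t)=\PP(\theta^h_t=0,\ X_t>x),\qquad H(x,t)=\PP(\theta^h_t=1,\ X_t<x).
\]
They solve the heat equation between dates. Market clearing gives $N-H=\PP(X_t>x)-M^-$, and thus $N=H$ at $x=Q(t)$. At date $k\ge1$ we have $N(b_k,t_k-)=H(s_k,t_k-)=\Lambda_k$, and both functions drop by
\begin{equation}\label{eq:drop}
d_k(x)=\min\{\Lambda_k,\ N(x,t_k-),\ H(x,t_k-)\},
\end{equation}
which equals $\Lambda_k$ on $\bar I_k$. At $t=t_k$, $k\ge0$, the function $N$ decreases strictly up to $b_k$ and vanishes beyond, while $H$ vanishes up to $s_k$ and then increases strictly. Hence $Q(t_k)\in I_k$.

\begin{lemma}[Variation of the midpoint]\label{lem:mid}
For $0\le i<j\le K$ we have $Z_j-Z_i\le w_i+C_0\sqrt{t_j-t_i}$.
\end{lemma}

The idea is that the buyers and the mirror image of the vendors lose mass at the same rate. Therefore the difference of their tail functions cannot acquire new sign changes, and it loses one whenever the midpoint crosses the mirror.

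\begin{proof}
Fix $z\notin\{z_i,\dots,z_j\}$ and put
\begin{equation}\label{eq:D}
D(x,t)=N(x,t)-H(2z-x,t),\qquad x\ge Q(t).
\end{equation}
This function has the following properties.
\begin{itemize}
\item[(a)] It solves the heat equation between dates and tends to $0$ as $x\to\infty$.
\item[(b)] $D(Q(t),t)=H(Q(t),t)-H(2z-Q(t),t)$ has the sign of $Q(t)-z$.
\item[(c)] At a date, $D(x,\cdot)$ keeps its sign or becomes zero, and $D^+$ does not increase.
\item[(d)] The rightmost nonzero values of $D(\cdot,t_k)$ have the sign of $z_k-z$.
\end{itemize}
For (c), if $2z-x\le Q$, then both terms in \eqref{eq:D} undergo the same map $y\mapsto(y-\Lambda_k)^+$. If $2z-x>Q$, then $N(x)\le N(Q)=H(Q)<H(2z-x)$ before and after the trade. For (d), the two terms vanish exactly from $b_k$ and from $2z-s_k$ onwards.

For $i\le k\le j$ consider the following ordered list of values:
\[
z_i-z,\dots,z_k-z;\qquad D(x,t_k),\ x\text{ from }+\infty\text{ down to }Q(t_k);\qquad Q(t)-z,\ t_k\le t\le t_j .
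\]
We claim that its number of sign changes, ignoring zeros, does not increase with $k$.

Take points $x_1>\dots>x_n$ at which $D(\cdot,t_{k+1}-)$ has alternating signs. By (a) and the maximum principle, each of them is joined to the parabolic boundary of $\{x\ge Q(t),\ t_k\le t\le t_{k+1}\}$ by a path on which $D$ does not vanish. Paths of opposite signs are disjoint. So their end points occur in the same order when we run along $t=t_k$ from right to left, and then up the curve $x=Q(t)$. By (b), the values on this boundary have the signs of a part of the $k$-th list. By (c) the trade at $t_{k+1}$ creates no sign change, and by (d) neither does the insertion of $z_{k+1}-z$. This proves the claim.

Now let $H^{-1}$ be the inverse of $H(\cdot,t_i)$ on $[s_i,Q(t_i)]$, and put
\[
\zeta(x)=\tfrac12\bigl(x+H^{-1}(N(x,t_i))\bigr),\qquad Q(t_i)\le x\le b_i .
\]
Then $\zeta(b_i)=z_i$ and $\zeta(Q(t_i))=Q(t_i)$. For $x<b_i$ the sign of $D(x,t_i)$ is that of $\zeta(x)-z$. For $x\ge b_i$ it is zero or that of $z_i-z$. Both terms in $\zeta$ are monotone, so its total variation is at most $w_i$.

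Let $\Gamma$ be the continuous path that follows $\zeta$ from $x=b_i$ to $x=Q(t_i)$, and then $Q$ on $[t_i,t_j]$. We have shown that $z_i-z,\dots,z_j-z$ has at most as many sign changes as $\Gamma-z$ has zeros. Integrating over $z$, Banach's indicatrix formula bounds $Z_j-Z_i$ by the total variation of $\Gamma$. We conclude by \eqref{eq:Q}.
\end{proof}

We turn to the width. Integrating \eqref{eq:Wk} gives, for $1\le m<K$,
\begin{equation}\label{eq:flux}
(1-\gamma)(2w_m-a)=\gamma\int_{\R\setminus I_m}PW_{m+1}\,dx .
\end{equation}
So the width measures a boundary flux, and the flux can be estimated by a barrier.

\begin{lemma}\label{lem:barrier}
Let $\eta\in\R$. Let $\psi$ be an increasing linear combination of $1$, $y$ and real exponentials, with $\psi(0)=0<\psi'(0)$, such that for small $h$
\begin{equation}\label{eq:super}
1-\gamma+\gamma\,\E\psi(y+\eta h+\xi)\le\psi(y),\qquad y\ge0 .
\end{equation}
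Let $1\le m<j\le K$ and $J_i=(s_m-\eta(t_i-t_m),\,b_m+\eta(t_i-t_m))$. Suppose that $I_i\subset J_i$ for $m<i\le j$ and that $\psi(\operatorname{dist}(I_j,\partial J_j))\ge1$. Then $w_m\le c+2\psi'(0)/r$, provided that $h\le h_0(\psi,\eta,r)$.
\end{lemma}

\begin{proof}
For $y\ge0$ let $Y=y+\eta h+\xi$. The law of $Y$ conditioned on $Y\le0$ increases stochastically with $y$. So $\E[\psi(Y+2\sqrt h)\mid Y\le0]$ is smallest for $y=0$, where it equals $\psi'(0)\sqrt h\,(2-2/\sqrt\pi+o(1))>0$. With \eqref{eq:super} it follows that
\[
1-\gamma+\gamma\,\E\bigl[\psi(Y+2\sqrt h)\mathbf 1_{Y>0}\bigr]\le\psi(y+2\sqrt h).
\]
Backward induction in \eqref{eq:Wk}, starting from $i=j$, now gives
\[
W_i(x)\le\psi(y+2\sqrt h)\mathbf 1_{y>0},\qquad y=b_m+\eta(t_i-t_m)-x,\qquad m<i\le j .
\]
Hence
\[
\int_{b_m}^\infty PW_{m+1}\le\int_0^\infty\psi(y+2\sqrt h)\,\PP(\xi>y-\eta h)\,dy=\psi'(0)h\Bigl(\frac2{\sqrt\pi}+\frac12+o(1)\Bigr)\le2\psi'(0)h .
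\]
The same holds to the left of $s_m$. Use \eqref{eq:flux} and $1-\gamma\ge\gamma rh$.
\end{proof}

Call a date $k\ge1$ \emph{good} if $Z_j-Z_k\le\sqrt r\,(t_j-t_k)$ for all $j>k$. We also call the date $0$ good.

\begin{lemma}[Width]\label{lem:width}
For small $h$ the following hold, with constants that are independent of $h$ and, in (i) and (ii), uniform for $r\ge1$.
\begin{itemize}
\item[(i)] $w_k\le c+8r^{-1/2}$ at good dates, and $w_k\le C$ at all dates.
\item[(ii)] Consecutive good dates $g<g'$ satisfy $\sqrt r\,(t_{g'}-t_g-h)\le Z_{g'}-Z_g\le C$.
\item[(iii)] For every $\eps>0$ there is $\delta>0$ such that $w_k+Z_k\le w_j+Z_j+\eps$ whenever $1\le k\le j$, $t_j-t_k\le\delta$ and $h\le h_0(\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\bar w=c+8r^{-1/2}$ and $Y_j=Z_j-\sqrt r\,t_j$. Let $\hat w_j=w_j$ for $j<K$ and $\hat w_K=c+r^{-1/2}$. Given $k\ge1$, let $m$ maximize $\hat w_j+Y_j$ over $j\ge k$. If $m<K$, then
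\[
\hat w_i+|z_i-z_m|\le w_m+\sqrt r\,(t_i-t_m)\qquad\text{for all }i>m .
\]
So Lemma \ref{lem:barrier} applies with $j=K$, $\eta=\sqrt r$ and $\psi(y)=2(1-e^{-2\sqrt r\,y})$. Here \eqref{eq:super} holds because $\gamma\,\E e^{-2\sqrt r(\eta h+\xi)}=e^{rh}\ge1$. Thus $\hat w_m\le\bar w$, and this is also true if $m=K$. We obtain
\begin{equation}\label{eq:sun}
w_k\le\bar w+\max_{j\ge k}(Y_j-Y_k),
\end{equation}
which is the bound at good dates.

Let $g<g'$ be consecutive good dates. The maximum of $Y_j$ over $j>g$ is attained at a good date, hence at $g'$. From $Y_{g+1}\le Y_{g'}$ and Lemma \ref{lem:mid} we get
\[
\sqrt r\,(t_{g'}-t_g-h)\le Z_{g'}-Z_g\le\bar w+C_0\sqrt{t_{g'}-t_g}.
\]
This bounds $t_{g'}-t_g$ and proves (ii). For $g<k\le g'$, \eqref{eq:sun} gives $w_k\le\bar w+Z_{g'}-Z_g\le C$. Since $K$ is good, this proves (i).

For (iii) take $\eta=-v$ and
\[
\psi(y)=\frac{2ry}{v}+\frac{e^{vy}-1}{e^{v\eps/2}-1},
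\]
with $v$ so large that $2\psi'(0)/r<\eps/2$. Since $\E\psi(y-vh+\xi)=\psi(y)-2rh$, condition \eqref{eq:super} holds. Let $\delta=\eps/(2v)$ and suppose that (iii) fails for $k,j$. Let $m$ maximize $w_i+Z_i+vt_i$ over $k\le i\le j$. The maximum exceeds the value at $j$ by more than $\eps/2$. Hence $m<j$, $w_m>c+\eps/2$, $I_i\subset J_i$ for $m<i\le j$, and $\operatorname{dist}(I_j,\partial J_j)\ge\eps/2$. This contradicts Lemma \ref{lem:barrier}.
\end{proof}

\section{Global Existence and Uniqueness}

We can now solve the game.

\begin{theorem}[Global Existence and Uniqueness]\label{thm:exist}
Assume (A1) and (A2). For every $r>0$ there is an equilibrium $(p,\theta^*)$ with the following properties.
\begin{itemize}
\item[(i)] The price $p$ is Lipschitz on $[0,\infty)$, and $|p-Q|\le C$, with $C$ uniform for $r\ge1$.
\item[(ii)] $\theta^*$ is the threshold strategy for $p$. The free boundaries $s$ and $b$ are continuous on $[0,\infty)$, and $b-s$ is bounded and greater than $a$.
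\item[(iii)] Every equilibrium $(\tilde p,\tilde\theta)$ satisfies $\tilde\theta=\theta^*$ almost surely and $\tilde p(t)=p(t)$ for all $t>0$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Existence.} Since $q_k$ and $Q(t_k)$ lie in $I_k$, Lemma \ref{lem:width} gives $|q_k-Q(t_k)|\le C$. The price $p_k$ is an average of the $q_j$, $j\ge k$, under which $t_j-t_k$ has mean at most $1/r$. So \eqref{eq:Q} gives $|p_k-Q(t_k)|\le C$, and
\[
|p_{k+1}-p_k|=(1-\gamma)|p_{k+1}-q_k|\le Crh .
\]
Along a subsequence, the piecewise linear interpolations $p^h$ converge locally uniformly to a function $p$ satisfying (i). Let $\theta^*$ be its threshold strategy.

If a strategy clears the market, then the measures $\E\sum\delta_\tau$, taken over its purchases and over its sales, have the same distribution function. Hence \emph{its gain does not depend on the price}.

Let $\hat\theta^h$ be the strategy that adjusts to $\theta^*$ at the dates $t_1,\dots,t_K$. Then
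\[
\Pi_p(\theta^h)=\Pi_{p^h}(\theta^h)\ge\Pi_{p^h}(\hat\theta^h)\to\Pi_p(\theta^*).
\]
The limit follows by dominated convergence. Indeed, each trade of $\hat\theta^h$ follows a trade $\tau$ of $\theta^*$ within time $h$, and contributes at most $Ce^{-r\tau}(1+\tau+\sup_{[\tau,\tau+1]}|X|)$. By Proposition \ref{prop:single}(ii), $\theta^h\to\theta^*$. Thus $\E\theta^*_t=M^-$ for almost every $t$, and for all $t$ by right continuity. So $(p,\theta^*)$ is an equilibrium.

From now on $N,H$ refer to $\theta^*$, and $N^h,H^h$ to $\theta^h$. Along a further subsequence, $(N^h,H^h)\to(N,H)$ uniformly in $x$ for almost every $t$. Moreover $N$ and $H$ are right-continuous in $t$. So bounds for $N^h,H^h$ on a time interval $[t,t')$ carry over to $N,H$ on the whole interval. We use this repeatedly.

\medskip\noindent
\emph{Continuity of the free boundaries.} Regard $Z_k$, $Z_k+z_k$ and $Z_k+w_k$ as step functions of time. They are locally bounded, uniformly in $h$. The first two are nondecreasing, and the third is almost nondecreasing in the sense of Lemma \ref{lem:width}(iii). Pass to a subsequence along which they converge at all rational times. The limits satisfy the same inequalities, so they have one-sided limits at every time.

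Fix a time $\bar t\ge0$. Comparing with nearby rational times, we find numbers $s_\pm,b_\pm$ with $b_\pm-s_\pm\ge a$ and the following property. For each $\eps>0$ there is $\delta>0$ such that, on any compact subset of $\{0<\pm(t-\bar t)<\delta\}$ and for small $h$, we have $|b_k-b_\pm|\le\eps$ and $|s_k-s_\pm|\le\eps$. (If $\bar t=0$, only the sign $+$ occurs.)

At such times $N^h(b_\pm+2\eps,t)\to0$. On the other hand, $N^h(b_\pm-2\eps,t)$ is locally bounded below. Indeed, traders who were far below $Q$ at a slightly earlier date are buyers, and with probability bounded below they move above $b_\pm-2\eps$ without reaching $b_\pm-\eps$. By Proposition \ref{prop:single}(iii) we get $|b(t)-b_\pm|\le2\eps$. Thus $b_\pm$, and likewise $s_\pm$, are the one-sided limits of $b$ and $s$ at $\bar t$.

Semicontinuity gives $b(\bar t)\le b_\pm$ and $s(\bar t)\ge s_\pm$. For $x\in(s_+,b_+)$, the equation $\cL W=r$ holds in a rectangle $(x-\eps,x+\eps)\times(\bar t,\bar t+\delta)$, and therefore $W(x,\bar t)>0$. Hence $b(\bar t)=b_+\le b_-$ and $s(\bar t)=s_+\ge s_-$.

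Suppose that $b_+<b_-$. As in Proposition \ref{prop:single}(iii), a positive mass of traders reaches $(b_+,b_-)$ at time $\bar t$ as buyers, and they buy at $\bar t$. By market clearing a positive mass sells at $\bar t$, which forces $s_-<s_+$. The converse implication holds as well. So, if there is a jump, we can choose an open interval $J$ with $[s_+,b_+]\subset J$ and $\bar J\subset(s_-,b_-)$.

On $J\times(\bar t-\delta,\bar t)$, compare $W$ with the solution of $\cL u=r$ that has zero lateral data and terminal datum $W(\cdot,\bar t)$. This datum has mass $a$ and compact support in $J$. The mass that $u$ loses through $\partial J$ is therefore $o(\delta)$, and
\[
\int W(x,\bar t-\delta)\,dx\ge a+r\delta\,(|J|-a)-o(\delta)>a
\]
for small $\delta$. This contradicts \eqref{eq:W}. So $s$ and $b$ are continuous, and (ii) is proved. In particular, a trade at a given time $t>0$ has probability zero.

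\medskip\noindent
\emph{Uniqueness.} Both $\tilde\theta$ and $\theta^*$ clear the market, so
\[
\Pi_p(\tilde\theta)=\Pi_{\tilde p}(\tilde\theta)\ge\Pi_{\tilde p}(\theta^*)=\Pi_p(\theta^*).
\]
By Proposition \ref{prop:single}(ii), $\tilde\theta=\theta^*$. Thus $\theta^*$ is also optimal for $\tilde p$.

Fix $t>0$, and put $J^0=(-\infty,b(t))$ and $J^1=(s(t),\infty)$. Start the threshold strategy for $p$ at $(x,t)$ in the state $i$. Let $\tilde v^i(x)$ be its gain at the prices $\tilde p$, and let $L^i(x)=\E\sum e^{-r(\tau-t)}\Delta\theta_\tau$. A trader with valuation $x$ may imitate, from time $t$ on, a trader with valuation $x'$. This cannot be profitable on a set of positive probability. So, by Proposition \ref{prop:single}(iii),
\[
\tilde v^i(x)\ge\tilde v^i(x')+(x-x')L^i(x')\qquad\text{for a.e.\ }(x,x')\in J^i\times J^i .
\]
The same inequality holds for $v^i(\cdot,t)$, and shows that $L^i$ is nondecreasing. Hence $u^i=\tilde v^i-v^i(\cdot,t)$ satisfies
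\[
|u^i(x)-u^i(x')|\le|x-x'|\,|L^i(x)-L^i(x')|\qquad\text{for a.e.\ }(x,x').
\]
Summing over fine partitions, we see that $u^i$ is almost everywhere constant on $J^i$. As $|x|\to\infty$ in $J^i$, the time of the first trade tends to infinity, while the number of trades per unit time has bounded conditional expectation. Thus $u^i(x)\to0$, and the constant is zero.

Finally, buying at once is not profitable for a buyer in $(s(t),b(t))$. This means that $\tilde v^0(x)\ge x-\tilde p(t)-c+\tilde v^1(x)$ for a.e.\ such $x$. By Proposition \ref{prop:single}(i) this reads $\tilde p(t)\ge p(t)+V(x,t)-c$. Letting $x\uparrow b(t)$ gives $\tilde p(t)\ge p(t)$. The same argument for a vendor, with $x\downarrow s(t)$, gives $\tilde p(t)\le p(t)$.
\end{proof}

\begin{remark}
Let $n$ be the density of the buyers' valuations, and let $\lambda$ be the measure in time that counts purchases, or equivalently sales. By It\^o's formula and (ii),
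\[
n_t-n_{xx}=\lambda\,\bigl(\delta(x-s(t))-\delta(x-b(t))\bigr),\qquad n=\rho\ \text{ for }x<s(t),\qquad n=0\ \text{ for }x>b(t).
\]
Together with \eqref{eq:obst}, this is the forward--backward system of the game. The model \eqref{eq:LL} arises when \eqref{eq:obst} is replaced by the rule $b=p+c$, $s=p-c$. Since $b-s>a$ in equilibrium, the solution of \eqref{eq:LL} is not an equilibrium for any finite $r$. We do not prove that $s$ and $b$ are smooth.
\end{remark}

\section{Connection to the Lasry--Lions Model}

In this section we let $r\to\infty$. We use the following result of \cite[Section 2]{CMP}. Let $F$ solve the heat equation with initial datum
\[
F_I(x)=\sum_{l\ge0}f_I^+(x+la)-\sum_{l\ge0}f_I^-(x-la).
\]
Then $F(\cdot,t)$ is positive to the left and negative to the right of a single point $p_*(t)$, and $p_*$ is continuous on $[0,\infty)$. The solution of \eqref{eq:LL} has the price $p_*$ and is given by $f^\pm(x,t)=F^\pm(x,t)-F^\pm(x\pm a,t)$.

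\begin{theorem}\label{thm:limit}
Let $(p_r,\theta^r)$ be the equilibrium with discount rate $r$, and let $T>0$. Then $p_r\to p_*$ uniformly on $[0,T]$ as $r\to\infty$. Moreover, there is $C_T$ such that for all $r\ge1$, $t\le T$ and $x\in\R$,
\[
\Bigl|\PP(\theta^r_t=0,\ X_t-c>x)-\int_x^\infty f^+(y,t)\,dy\Bigr|+\Bigl|\PP(\theta^r_t=1,\ X_t+c<x)-\int_{-\infty}^xf^-(y,t)\,dy\Bigr|\le C_T\,r^{-1/4}.
\]
\end{theorem}

We apply the transformation of \cite{CMP}, in integrated form, to the game. The transformed function no longer solves the heat equation. However, the error has a sign, and its mass is the total surplus earned by the traders, which turns out to be $O(r^{-1/2})$. We do not claim that the exponent $1/4$ is optimal.

\begin{proof}
We work in the discrete market, omit the index $h$, and take $h$ small depending on $r$. Constants may depend on $T$, but not on $r\ge1$ or $h$. Put
\[
A^+(x,t)=\sum_{l\ge0}N(x+c+la,t),\qquad A^-(x,t)=\sum_{l\ge0}H(x-c-la,t),\qquad A=A^++A^-.
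\]
Let $\hat A$ solve the heat equation with datum $A(\cdot,0)$. Then $\hat A_x=-F$, and so
\[
\hat A-\min_x\hat A=A_*^++A_*^-,\qquad\text{where }A_*^+=\int_x^\infty F^+,\quad A_*^-=\int_{-\infty}^xF^-.
\]
The function $A$ solves the heat equation between dates. By \eqref{eq:drop}, at date $k$ it drops by $\sum_{l\in\mathbb Z}d_k(x+c+la)$. This is an $a$-periodic function, and it is at least $\Lambda_k$ because $|I_k|\ge a$. With $\Lambda(t)=\sum_{t_k\le t}\Lambda_k$ we therefore have
\begin{equation}\label{eq:R}
\hat A=A+\Lambda+R,\qquad R\ge0\ \text{ is $a$-periodic},\qquad\int_0^aR(x,t)\,dx=\sum_{t_k\le t}\Bigl(\int d_k-a\Lambda_k\Bigr).
\end{equation}
In particular $\Lambda(t)\le\min_x\hat A(\cdot,t)$, which is locally bounded.

\medskip\noindent
\emph{The surplus.} Let $g<g'$ be consecutive good dates and $\delta=t_{g'}-t_g$. By Lemma \ref{lem:width}(ii), $\delta\le Cr^{-1/2}$. We have $N(x,t_g)\le\|\rho_0\|_\infty(b_g-x)^+$ and
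\[
\sum_{g<k\le g'}e^{(t_{g'}-t_k)\partial_{xx}}d_k\le e^{\delta\partial_{xx}}N(\cdot,t_g).
\]
Integrate over $x>b_g+r^{-1/2}$. The heat flow keeps at least half of the mass of a half-line in that half-line, and so
\[
\sum_{g<k\le g'}\int_{b_g+r^{-1/2}}^\infty d_k\le\|\rho_0\|_\infty\,\E\bigl[\bigl((\sqrt2B_\delta-r^{-1/2})^+\bigr)^2\bigr]\le\|\rho_0\|_\infty\,\delta\,e^{-1/(4r\delta)} .
\]
Using $H$, we get the same bound on $x<s_g-r^{-1/2}$. The remaining interval has length at most $a+18r^{-1/2}$ by Lemma \ref{lem:width}(i), and there $d_k\le\Lambda_k$. Hence
\[
\sum_{g<k\le g'}\Bigl(\int d_k-a\Lambda_k\Bigr)\le18r^{-1/2}\sum_{g<k\le g'}\Lambda_k+2\|\rho_0\|_\infty\,\delta\,e^{-1/(4r\delta)} .
\]
Sum over all such pairs with $t_g\le T+2$. In the last term, the pairs with $\delta=h$ contribute $o(1)$ as $h\to0$. The other pairs have $\delta\le2(\delta-h)\le2r^{-1/2}(Z_{g'}-Z_g)$, so they contribute at most $Cr^{-1/2}$ by Lemma \ref{lem:mid}. Thus $\int_0^aR\le Cr^{-1/2}$ for $t\le T+2$.

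\medskip\noindent
\emph{The distributions.} Let $t=t_k\le T+2$. As $I_k$ is bounded, the sums $A^\pm$ have at most $C(1+|x|)$ nonzero terms, and $|A_x|+|\hat A_x|\le C(1+|x|)$. So the periodic function $R$ is uniformly Lipschitz in $x$. With the bound on its integral, this gives $R\le Cr^{-1/4}$.

Let $g\le k$ be the last good date. Since $w_g\le c+8r^{-1/2}$, we have $A(z_g,t_g)\le Cr^{-1/2}$. Since $A$ only drops at dates, and $t_k-t_g\le Cr^{-1/2}$,
\[
A(z_g,t_k)\le\bigl(e^{(t_k-t_g)\partial_{xx}}A(\cdot,t_g)\bigr)(z_g)\le Cr^{-1/4}.
\]
Now \eqref{eq:R} yields $\Lambda\le\min_x\hat A\le\Lambda+Cr^{-1/4}$, and hence $|A-A_*^+-A_*^-|\le Cr^{-1/4}$ on $\R$.

In particular $A^\pm(p_*(t),t)\le Cr^{-1/4}$. By monotonicity, the same bound holds for $A^+$ to the right of $p_*(t)$ and for $A^-$ to the left of $p_*(t)$. These are the regions where $A_*^+$ and $A_*^-$ vanish. Therefore $|A^\pm-A^\pm_*|\le Cr^{-1/4}$ on $\R$. Finally,
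\[
N(x+c,t)=A^+(x,t)-A^+(x+a,t),\qquad\int_x^\infty f^+=A_*^+(x,t)-A_*^+(x+a,t),
\]
and similarly for $H$. Between dates, $N$ and $H$ change by $O(\sqrt h)$. Letting $h\to0$ proves the stated estimate, for $t\le T+1$.

\medskip\noindent
\emph{The price.} We return to the equilibrium in continuous time. Since $H(s(t),t)=0$, the estimate gives $\int_{-\infty}^{s(t)+c}f^-\le Cr^{-1/4}$. For $0<\eps<a$, the integral of $f^-=F^-$ over $(p_*(t),p_*(t)+\eps)$ is a positive continuous function of $t\in[0,T+1]$. Hence $s\le p_*-c+o(1)$ uniformly on this interval.

Given $t\le T$, let $t'\ge t$ maximize $p_r(t')-\sqrt r\,t'$. By Theorem \ref{thm:exist}(i) and \eqref{eq:Q}, $t'-t\le Cr^{-1/2}$. Lemma \ref{lem:touch} with $\eta=\sqrt r$ gives $s(t')\ge p_r(t')-\beta-r^{-1/2}$. Therefore
\[
p_r(t)\le p_r(t')\le s(t')+c+2r^{-1/2}\le p_*(t)+o(1),
\]
uniformly in $t\le T$. The lower bound is symmetric.
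\end{proof}

\section{Asymptotic Behaviour}

We now fix $r$ and let $t\to\infty$. As in \cite{CMP}, we write $\erf(u)=(4\pi)^{-1/2}\int_u^\infty e^{-y^2/4}\,dy$.

\begin{theorem}\label{thm:asymp}
For every $r>0$ the equilibrium price satisfies $p(t)-Q(t)\to0$ as $t\to\infty$. Consequently,
\[
p(t)=q_\infty\sqrt t+\int_\R x|f_I(x)|\,dx+\frac a2(M^+-M^-)+o(1),\qquad\erf(q_\infty)=\frac{M^-}{M^++M^-}.
\]
In particular, if $M^+=M^-$, then $p(t)\to\int x|f_I|\,dx$.
\end{theorem}

Neither term of the expansion depends on $r$. The $\sqrt t$ law and the limit in the balanced case are those found for \eqref{eq:LL} in \cite[Theorem 3.1]{CMP}. The ratio $M^-/M^+$ printed there should read $M^-/(M^++M^-)$, since equal masses must give $q_\infty=0$.

\begin{proof}
By symmetry it is enough to show that $\limsup(p-Q)\le0$. Suppose that $p(t)-Q(t)\ge4\eps$ for arbitrarily large $t$, where $0<\eps<\beta$. Put $\eta=r\eps$, and take such a $t$ with $|Q'|\le\eta$ on $[t,\infty)$. Let $\bar t\ge t$ maximize $p(t')-\eta t'$ over $t'\ge t$, and write $\bar Q=Q(\bar t)$. Then $p(\bar t)\ge\bar Q+4\eps$, and Lemma \ref{lem:touch} gives
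\[
V(x,\bar t)\le V_0(x-\bar Q-3\eps).
\]
This has two consequences. First, $H(x,\bar t)=0$ for $x\le\bar Q+3\eps-\beta$. Second, $V(\bar Q+\beta+2\eps,\bar t)\le V_0(\beta-\eps)<c$. By uniform continuity there is $\delta>0$, independent of $\bar t$, such that nobody buys below $\bar Q+\beta+2\eps$ during $[\bar t-\delta,\bar t]$.

Consider the traders who, at time $\bar t-\delta$, lie in a unit interval at a large fixed distance below $\bar Q$. They are buyers, and by \eqref{eq:rho} their mass is at least $\bar t^{-1/2}/C$. A fixed fraction of them stays below $\bar Q+\beta+2\eps$ and ends above $\bar Q+\beta$. So the function $D$ in \eqref{eq:D}, with $z=\bar Q+\eps$, satisfies
\begin{equation}\label{eq:lower}
D(\bar Q+\beta,\bar t)=N(\bar Q+\beta,\bar t)\ge\kappa\,\bar t^{-1/2},
\end{equation}
with $\kappa>0$ independent of $\bar t$.

On the other hand, fix $S\ge1$. For large $\bar t$ we have $Q\le z$ on $[\bar t-S-1,\bar t+1]$. In the discrete market choose a date $t_i\in[\bar t-S-1,\bar t-S]$. Properties (a)--(c) in the proof of Lemma \ref{lem:mid} hold for every $z$. Together with the maximum principle, they show that up to time $\bar t+1$ the function $D^h$ stays below the heat flow started at $t_i$ from $N^h(\cdot,t_i)\mathbf 1_{[Q(t_i),\infty)}$. By \eqref{eq:rho} and Lemma \ref{lem:width}(i), this datum has integral at most $Ct_i^{-1/2}$. Letting $h\to0$, we find
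\[
D(\bar Q+\beta,\bar t)\le CS^{-1/2}\,\bar t^{-1/2}
\]
for large $\bar t$, with $C$ independent of $S$. For large $S$ this contradicts \eqref{eq:lower}.

It remains to expand $Q$, which is determined by $\E\,\erf((Q(t)-X_0)/\sqrt t)=M^-$. For fixed $y$, dominated convergence gives
\[
\sqrt t\,\Bigl(\E\,\erf\bigl(q_\infty+(y-X_0)/\sqrt t\bigr)-\erf(q_\infty)\Bigr)\to\erf'(q_\infty)\,(y-\E X_0).
\]
By monotonicity in $y$, it follows that $Q(t)-q_\infty\sqrt t\to\E X_0=\int x|f_I|\,dx+c\,(M^+-M^-)$.
\end{proof}

\end{document}
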